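# Exact Cavity Control with Linearly Many SNAP Gates, and Sublinear Control with Higher Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superconducting cavity offers many long-lived levels for quantum information. Displacements and selective number-dependent arbitrary phase (SNAP) gates give universal control over them, but SNAP gates are slow. Known explicit constructions are approximate and use at least order $d^2$ gates for a general unitary on $d$ levels. Linear scaling has been supported only by parameter counting and numerical optimization.

This report proves the linear scaling in exact form, on the untruncated oscillator, with SNAP gates that address only the $d$ computational levels. Every state on these levels is prepared with a constant number of gates. Every unitary is implemented with $O(d)$ gates and no leakage, which is optimal up to a constant factor. If the SNAP gates may address polynomially many higher levels, $O(\sqrt d)$ gates suffice for any accuracy.

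## I. Introduction

**Cavity control today:** The workshop summary of Smith et al. [1] surveys the gains available from low-level quantum control. Among its examples is the cavity-Transmon module, where the SNAP gate [2], [3] is presented as an efficient route to arbitrary oscillator unitaries. That is the result improved here.

**Why count SNAP gates:** A SNAP gate must resolve photon numbers spectrally. It takes microseconds, while a displacement takes less than a tenth of a microsecond [4]. One multi-tone pulse sets all of its phases at once, so the number of SNAP gates is the usual measure of sequence length.

**Synthesis challenges:** A SNAP gate on $d$ levels has $d$ parameters and a unitary has $d^2$, which suggests that order $d$ gates should suffice. Three difficulties separate this count from a proof.

1. *Leakage:* Every nonzero displacement populates infinitely many levels. An exact sequence must cancel all of these amplitudes with finitely many parameters.
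2. *Amplitude Control:* A SNAP gate changes only phases. A short sequence must nevertheless set about $d$ magnitudes at once.
3. *Uneven Mixing:* The matrix elements of a displacement oscillate and can vanish. Low levels also spread much less than high ones.

**Role of this report:** Section II gives the model, earlier work and main results. Sections III and IV develop tools for the three difficulties. Section V proves the exact results, and Section VI goes below linear scaling. All gates are ideal, and no numerical evidence is used.

## II. Cavity-Transmon Gates

### A. The Gate Set

Let $|0\rangle,|1\rangle,\dots$ be the Fock states, $\hat a$ the annihilation operator and $\hat n=\hat a^\dagger\hat a$. We write $v_m=\langle m|v\rangle$. The span of the lowest $d$ levels is $\mathcal H_d$, with projector $P_d$. The gates are

$$
D(\alpha)=e^{\alpha\hat a^\dagger-\bar\alpha\hat a},\qquad
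S=\exp\Big(i\sum_{m\in\Lambda}\theta_m|m\rangle\langle m|\Big),
$$

where $\Lambda$ is a finite set of addressed levels. An *$N$-level SNAP gate* has $\Lambda=\{0,\dots,N-1\}$. All implied constants are absolute.

### B. Earlier Work

The work [2] proves universality and builds targets from approximate rotations between neighboring levels. It uses $O(d)$ gates for a state, $O(\sqrt n)$ for the Fock state $|n\rangle$, and about $d^2$ for a unitary.

Fösel et al. [4] give the parameter count above and observe linear scaling numerically up to $d=10$. Job [5] gives a direct compiler with $O(d^{5/2})$ gates at fixed error, based on numerical error estimates. He leaves open whether the length can be reduced to $O(d)$. Recent papers still justify the linear figure by parameter counting and numerics [6].

For states, the works [7]–[9] amplify the overlap of the target with a coherent state. In particular, Roy [9] prepares $|n\rangle$ exactly with $O(n^{1/4})$ gates.

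Related questions have been studied for qubit registers with an oracle. There, states need a constant number of queries [10]. Rosenthal [11] implements unitaries with $\tilde O(\sqrt d)$ queries, and recent constructions need $O(\log d)$ queries [12] or three phase queries on a much larger register [13]. These algorithms use ancilla registers and general qubit gates between queries. In our setting there is one mode, and its only nondiagonal gate is a displacement.

### C. Main Results

**Theorem 1.** *For every $d$, every unit vector in $\mathcal H_d$ can be prepared exactly from the vacuum with $O(1)$ gates. Each gate is a $d$-level SNAP gate or a real displacement of size $O(\sqrt d)$. The displacements can be chosen independently of the target.*

**Theorem 2.** *Let $U$ be a unitary on $\mathcal H_d$ and let $r=\operatorname{rank}(U-I)$. Then $U\oplus I$ is exactly a product of $O(r)$ such gates. For inputs in $\mathcal H_d$, the mean photon number stays $O(d)$.*

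*Conversely, almost every $U$ with this value of $r$ needs at least $(2dr-r^2-3)/(d+2)$ $d$-level SNAP gates, whatever displacements are used. In particular, almost every unitary needs at least $d-1$.*

**Theorem 3.** *Let $2\le q\le d$ and $0<\varepsilon\le 1/2$. For every unitary $U$ on $\mathcal H_d$, some product of $O(d/\sqrt q)$ displacements and $N$-level SNAP gates is within $\varepsilon$ of $U\oplus I$ in operator norm, where*

$$N=O\big(q^2(d+\log^2(1/\varepsilon))\big).$$

Theorem 2 also covers encoded information. Any $r$ orthonormal vectors in $\mathcal H_d$ can be sent to any $r$ others by a unitary that acts only on their joint span. Encoding and logical gates for any bosonic qubit code of bounded photon number therefore take $O(1)$ gates, independently of that bound.

## III. Shaping Amplitudes with Phase Gates

In this Section, we fix a set $\Lambda$ of addressed levels and an initial level $o\in\Lambda$. The *cost* of a state is the least number of gates that prepare it exactly from $|o\rangle$. The state may extend outside $\Lambda$. Define

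$$R_v(\theta)=I+(e^{i\theta}-1)|v\rangle\langle v|.$$

If $W|o\rangle=v$, then $R_v(\theta)=WR_o(\theta)W^\dagger$, where $R_o(\theta)$ is a SNAP gate on level $o$. A state of cost $L$ therefore gives $R_v(\theta)$ with $2L+1$ gates, exactly and on the whole Fock space.

### A. Rotating about Two States

The angle between unit vectors $u,w$ is $\arccos|\langle u,w\rangle|$. The following is a form of exact amplitude amplification [14] and of the two-axis decomposition of rotations [15].

**Lemma 1.** *Let $u,w$ have angle $\gamma\in(0,\pi/4]$. Let $t$ be a unit vector in their span, at angle $\rho$ from $u$. Some product of at most $\rho/\gamma+4$ operators $R_u(\theta)$, $R_w(\theta)$ sends $u$ to $t$ up to a phase.*

*Proof.* On the Bloch sphere of the span, these operators are the rotations about two points at distance $\Gamma=2\gamma$. We move $t$ to $u$ and then invert the sequence.

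A point at distance $s$ from one center can be rotated about it to distance $|s-\Gamma|$ from the other. Start with $s=2\rho$ and alternate. After an even number of steps, at most $\rho/\gamma+2$, the point is at distance $s\le\Gamma$ from $u$.

Rotation about $u$ now sweeps its distance from $w$ through $[\Gamma-s,\Gamma+s]$, so we can make that distance $\Gamma$. A rotation about $w$ then brings the point to $u$. ∎

### B. Carving Out a Target

For $0<\lambda\le1$, we say that $y$ *dominates $v$ with ratio $\lambda$* if $|y_m|\ge\lambda|v_m|$ for all $m$. The next lemma converts domination into exact preparation, and in doing so removes all leakage.

**Lemma 2.** *Suppose that a state $y$ of cost $L$ dominates a unit vector $v$ supported on $\Lambda$ with ratio $\lambda$. Then $v$ has cost $O((L+1)/\lambda)$.*

*Proof.* Put $\mu=\lambda/2$. Choose a SNAP gate $S$ with

$$|e^{i\theta_m}-1|\,|y_m|=\mu|v_m|\qquad(m\in\Lambda).$$

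Let $w=Sy$ and $t=(w-y)/\mu$. Since $S$ is the identity outside $\Lambda$, we have $|t_m|=|v_m|$ for every $m$. It suffices to prepare $t$ up to a phase, because one more SNAP gate then gives $v$.

If $w$ is parallel to $y$, so is $t$, and we are done. Otherwise, let $\gamma$ and $\rho$ be the angles of $w$ and $t$ from $y$. Since $\operatorname{Re}\langle y,w\rangle=1-\mu^2/2\ge7/8$, we have $\gamma\le\pi/4$. Comparing components orthogonal to $y$ gives $\sin\gamma=\mu\sin\rho$, so $\rho/\gamma\le\pi/\lambda$. Apply Lemma 1, in which each factor takes at most $2L+3$ gates. ∎

### C. Choosing the Phases

A single SNAP gate can produce the domination that Lemma 2 needs. The statement and its extremal argument are a complex, finite version of Nazarov's solution of the coefficient problem [16].

**Lemma 3.** *Let $\varphi$ be a unit vector supported on $\Lambda$, let $W$ be unitary, and let $J\subseteq\Lambda$. Suppose that*

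$$\sum_m|\varphi_m|\,|\langle m|W|j\rangle|\ge\beta>0\qquad\text{for all }j\in J. \tag{1}$$

*For every unit vector $v$ supported on $J$, there is a SNAP gate $S$ such that $W^\dagger S\varphi$ dominates $v$ with ratio $\beta^2/23$.*

*Proof.* We first note that complex numbers $g,h$ satisfy

$$\frac14\sum_{p=0}^3|g+i^ph|\ge\sqrt{|g|^2+|h|^2/4}. \tag{2}$$

To see this, take $g\ge0$. Then

$$|g+h|+|g-h|=|g+h|+|g-\bar h|\ge2\sqrt{g^2+(\operatorname{Im}h)^2}.$$

The other two terms give the same bound with $\operatorname{Re}h$. Adding the bounds and using the triangle inequality in $\mathbb R^2$ gives (2).

Put $c_j=\sqrt{(|v_j|^2+1/|J|)/2}$, so that $\sum_{j\in J}c_j^2=1$. For $\xi\in\{\pm1,\pm i\}^J$, define

$$f=\sum_{j\in J}\xi_jc_jW|j\rangle,\qquad \Phi(\xi)=\sum_m|\varphi_m||f_m|\in[0,1].$$

Starting anywhere, change one $\xi_j$ whenever doing so raises $\Phi$ by more than $\beta^2c_j^2/16$. This stops after at most $32|J|/\beta^2$ changes. For the final $f$, choose $S$ so that $\langle S\varphi,f\rangle=\Phi$, and put $y=W^\dagger S\varphi$.

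Fix $j\in J$. Write $f=g+h$ with $h=\xi_jc_jW|j\rangle$, and let $A=\sum_m|\varphi_m||g_m|$. Then $A^2\le\|g\|^2=1-c_j^2$, and

$$\Phi=\operatorname{Re}\langle S\varphi,g+h\rangle\le A+c_j|y_j|.$$

Now average over the four values of $\xi_j$. The stopping rule, (2), the triangle inequality in $\mathbb R^2$ and (1) give

$$\Phi+\frac{\beta^2c_j^2}{16}\ge\sqrt{A^2+\frac{\beta^2c_j^2}{4}}\ge A+\frac{\beta^2c_j^2}{8}.$$

The last step uses $A^2+\beta^2c_j^2/4\le1$, which holds because $\beta\le1$. Hence $|y_j|\ge\beta^2c_j/16\ge\beta^2|v_j|/23$. ∎

### D. Joining Two Sets of Levels

**Lemma 4.** *Let $J,J'\subseteq\Lambda$ share a level $\ell$. If every state on $J$ and every state on $J'$ has cost at most $L$, then every state on $J\cup J'$ has cost $O(L+1)$.*

*Proof.* Write the target as $v_\ell|\ell\rangle+pz+p'z'$, where $z,z'$ are unit vectors on $J\setminus\{\ell\}$ and $J'\setminus J$. If either part is absent, there is nothing to prove. Put $u=(|\ell\rangle+z)/\sqrt2$ and $w=(|\ell\rangle+z')/\sqrt2$. Then

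$$R_u(\pi/2)\,w=\frac{1+i}{2\sqrt2}|\ell\rangle+\frac{i-1}{2\sqrt2}\,z+\frac1{\sqrt2}\,z'$$

dominates the target with ratio $1/2$. Apply Lemma 2. ∎

### E. A Common Displacement Schedule

**Lemma 5.** *Suppose that every state on $\Lambda$ can be prepared with at most $C$ gates, using real displacements from $\{\pm\alpha,\pm\alpha'\}$. Then one list of displacements serves for all these preparations and for all the corresponding gates $R_v(\theta)$. The list depends only on $C,\alpha,\alpha'$. Its length is bounded in terms of $C$, and its entries have size at most $2C\max(|\alpha|,|\alpha'|)$.*

*Proof.* Real displacements add. Thus $WR_o(\theta)W^\dagger$ is a product of at most $2C+1$ operators $D(s)SD(-s)$, where $s$ is a sum of at most $C$ allowed displacements. There are at most $5^C$ such sums. Run through all of them $2C+1$ times, and put $S=I$ in unused positions.

Every preparation is a product of two such gates. Write $v=e^{i\omega}v'$ with $\langle o|v'\rangle$ real. Apply $R_o(\omega)$ and then, unless $v'=|o\rangle$, apply $R_z(\pi)$ with $z\propto|o\rangle-v'$. ∎

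## IV. Spreading of Displaced Number States

In this Section, we prove the estimate needed to verify (1). Fix a real $b>0$ and an integer $j\ge2$ with $\nu=b\sqrt j\ge2$. Define the real numbers

$$x_m=\langle m|D(b)|j\rangle,\qquad y_m=\langle m|D(b)|j-1\rangle,\qquad u_m=m-j-b^2.$$

The *bulk* of $(j,b)$ is the set of levels $m\ge0$ with $|u_m|\le7\nu/4$. A single $x_m$ can vanish in the bulk, but $x_m$ and $y_m$ cannot both be small. The proof uses a Sonin-type quadratic form, a classical device for orthogonal polynomials [17].

**Lemma 6.** *Throughout the bulk,*

$$x_m^2+y_m^2\ge\frac1{4900\,\nu}. \tag{3}$$

*Let $I$ be a set of at least two consecutive levels in the bulk. If $\tau\ge b/\sqrt j$ and $\tau\ge\sqrt{(m+1)/j}$ for all $m\in I$, then*

$$\sum_{m\in I}|x_m|\ge\frac{|I|}{280(1+\tau)\sqrt\nu}. \tag{4}$$

*Proof.* The relation $D(b)^\dagger\hat aD(b)=\hat a+b$ and its adjoint give

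$$\sqrt{m+1}\,x_{m+1}=bx_m+\sqrt j\,y_m,\qquad
\sqrt{m+1}\,y_m=\sqrt j\,x_{m+1}+by_{m+1}. \tag{5}$$

Define

$$Q_m=\nu(x_m^2+y_m^2)-u_mx_my_m=(\sqrt j\,x_m+by_m)(bx_m+\sqrt j\,y_m)-m\,x_my_m.$$

Substituting (5) into the second expression shows that $Q_{m+1}$ and $Q_m-x_my_m$ both equal $b\sqrt{m+1}\,(y_mx_{m+1}-x_my_{m+1})$. Therefore

$$
\begin{aligned}
(2\nu-u_m)Q_{m+1}-(2\nu-u_{m+1})Q_m&=\nu(x_m-y_m)^2,\\
(2\nu+u_{m+1})Q_m-(2\nu+u_m)Q_{m+1}&=\nu(x_m+y_m)^2.
\end{aligned}
$$

In the bulk, $2\nu\pm u_m\in[\nu/4,15\nu/4]$, and

$$\frac\nu8(x_m^2+y_m^2)\le Q_m\le\frac{15\nu}8(x_m^2+y_m^2).$$

Thus $Q_m/(2\nu-u_m)$ is nondecreasing there and $Q_m/(2\nu+u_m)$ is nonincreasing. Any two bulk values of $Q_m$ consequently differ by a factor of at most 15.

To find one large value, note that

$$\sum_mu_m^2x_m^2=\|b(\hat a+\hat a^\dagger)|j\rangle\|^2=b^2(2j+1)\le\tfrac52\nu^2.$$

By Chebyshev's inequality, the bulk carries probability at least $9/49$. It has at most $4\nu$ levels, so one of them has $x_m^2\ge9/(196\nu)$ and hence $Q_m\ge9/1568$. Every bulk level then satisfies

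$$x_m^2+y_m^2\ge\frac8{15\nu}\cdot\frac1{15}\cdot\frac9{1568}=\frac1{4900\,\nu}.$$

Finally, (5) gives $|y_m|\le\tau(|x_m|+|x_{m+1}|)$. By (3), $(1+\tau)(|x_m|+|x_{m+1}|)\ge1/(70\sqrt\nu)$. Summing over the $|I|-1\ge|I|/2$ neighboring pairs in $I$ gives (4). ∎

## V. Exact States and Unitaries

In this Section, $\Lambda=\{0,\dots,d-1\}$ and $o=0$. We call a state *cheap* if its cost is bounded by an absolute constant. The *flat state* on a set of levels is their uniform superposition.

### A. State Preparation with a Constant Number of Gates

*Proof of Theorem 1.* Let $d_0$ be a sufficiently large absolute constant. For $d<d_0$, the coherent state $D(1)|0\rangle$ dominates every target with a constant ratio, and Lemma 2 applies. For $d\ge d_0$, put $k=\lceil d/4\rceil$ and $\ell=\lfloor k/100\rfloor$.

1. *A narrow flat state.* The probabilities $p_m=e^{-k}k^m/m!$ of $D(\sqrt k)|0\rangle$ satisfy $p_k\ge1/(e\sqrt k)$. For $0\le i\le\sqrt k$,
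   $$p_{k+i}/p_k\ge e^{-i(i+1)/(2k)}\ge1/e.$$
   This coherent state therefore dominates the flat state $\varphi_1$ on $I_1=[k,k+\sqrt k]$ with ratio $1/e$. By Lemma 2, $\varphi_1$ is cheap.

2. *Two neighboring levels.* For $j\in\{k-1,k\}$, the bulk of $(j,1)$ contains $I_1$. Here $\nu\le\sqrt k\le|I_1|$, and we may take $\tau=2$. By (4), condition (1) holds for $\varphi_1$ and $W=D(1)$ with $\beta=1/840$. Lemmas 3 and 2 show that $\chi=(|k\rangle+i|k-1\rangle)/\sqrt2$ is cheap.

3. *A wide flat state.* The bulk of $(k,\sqrt k)$ contains $[k,3k]$. By (3), $D(\sqrt k)\chi$ has probability at least $1/(9800k)$ on each of these levels. It dominates the flat state $\varphi_2$ on $[k,3k]$ with ratio $1/70$, so $\varphi_2$ is cheap.

4. *All states on the upper levels.* Let $J_+=[\ell,d-1]$ and $j\in J_+$, so that $j<4k$. Take $b=\sqrt k$. The interval $I=[k+j/4,\,k+j/2]$ lies in $[k,3k]$. It also lies in the bulk of $(j,b)$, because on it
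   $$|u_m|\le3j/4\le\tfrac32\sqrt{jk}.$$
   We have $|I|=\Omega(k)$, $\nu\le2k$ and $\tau=O(1)$. By (4), condition (1) holds for $\varphi_2$ and $W=D(\sqrt k)$ with $\beta=\Omega(1)$. Lemmas 3 and 2 show that every state on $J_+$ is cheap.

5. *All states on the lower levels.* Let $J_-=[0,\ell]$, let $P_\pm$ project onto $J_\pm$, and write $D=D(\sqrt k)$. A unit vector $\psi$ on $J_-$ satisfies
   $$\|(\hat n-k)D\psi\|=\|(\hat n+\sqrt k(\hat a+\hat a^\dagger))\psi\|\le\ell+2\sqrt{k(\ell+1)}\le k/4.$$
   Every level outside $J_+$ is at least $k/2$ from $k$. Hence $T=P_-D^\dagger P_+DP_-\ge3/4$ on the range of $P_-$.

   For a target $v$ on $J_-$, put $z=P_+DT^{-1}v$. Then $P_-D^\dagger z=v$ and $\|z\|^2=\langle v,T^{-1}v\rangle\le4/3$. By step 4, $D^\dagger z/\|z\|$ is cheap. It dominates $v$ with ratio $\sqrt3/2$, so $v$ is cheap.

The sets $J_-$ and $J_+$ share the level $\ell$, so Lemma 4 makes every state in $\mathcal H_d$ cheap. Only the displacements $\pm1$ and $\pm\sqrt k$ were used. Lemma 5 makes the schedule independent of the target. ∎

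The total displacement is also of optimal order. A SNAP gate preserves $\|\hat a\psi\|$, and $D(\alpha)$ changes it by at most $|\alpha|$. Preparing $|d-1\rangle$ therefore requires $\sum|\alpha|\ge\sqrt{d-1}$.

### B. Unitaries with an Optimal Number of Gates

*Proof of Theorem 2.* We use the spectral reduction of unitaries to states, due to Knill [18]. Let $v_1,\dots,v_r$ be orthonormal eigenvectors of $U$ with eigenvalues $e^{i\omega_t}\ne1$. Then

$$U\oplus I=\prod_{t=1}^rR_{v_t}(\omega_t). \tag{6}$$

By Theorem 1, each factor takes $O(1)$ gates and total displacement $O(\sqrt d)$. Each factor preserves $\mathcal H_d$, so $\|\hat a\psi\|=O(\sqrt d)$ throughout.

The lower bound formalizes the count in [4]. After adjacent displacements are merged, a sequence with $L$ SNAP gates has at most $L(d+2)+3$ real parameters, including a global phase. Its block on $\mathcal H_d$ depends smoothly on them. The reachable blocks thus have Hausdorff dimension at most $L(d+2)+3$.

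The unitaries with $\operatorname{rank}(U-I)=r$ form a manifold of dimension $2dr-r^2$. If $L(d+2)+3<2dr-r^2$, the reachable ones have measure zero in it. For $r=d$, this gives $L\ge(d^2-3)/(d+2)>d-2$. ∎

### C. Compilation Overhead

The construction needs no heuristic optimization. The search in Lemma 3 makes $O(d)$ changes, each found with $O(d^2)$ operations. Step 5 solves one linear system, and the remaining angles have closed forms. Counting arithmetic operations and elementary functions on real numbers, compilation takes $O(d^3)$ operations for a state and $O(d^4)$ for a unitary, given its eigendecomposition.

## VI. Using Higher Levels to Shorten Sequences

In this Section, we prove Theorem 3 by implementing $q$ factors of (6) together with $O(\sqrt q)$ gates. Preparing columns in parallel and then erasing their labels by amplitude amplification is Rosenthal's idea [11]. Here the labels are separated windows of Fock levels in a single mode.

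Let $v_t$ denote up to $q$ orthonormal eigenvectors of $U$. Set

$$\Delta=C_0\big(\sqrt d+\log(1/\varepsilon)\big),\quad K=6q,\quad b=K\Delta,\quad\sigma=6b\sqrt d,\quad N=\lceil5b^2\rceil.$$

The absolute constant $C_0\ge24$ is fixed at the end, and no implied constant in the error bounds depends on it. Note that $4\sigma\le b\Delta\le b^2/12$ and $b\ge288\sqrt d$.

### A. Splitting the Cavity State

For a unit vector $\psi\in\mathcal H_d$ and $|z|\le2b$,

$$\|(\hat n-|z|^2)^2D(z)\psi\|=\|(\hat n+z\hat a^\dagger+\bar z\hat a)^2\psi\|\le\sigma^2. \tag{7}$$

The part of $D(z)\psi$ on levels at distance at least $x$ from $|z|^2$ therefore has norm at most $(\sigma/x)^2$.

A Kerr phase splits a state into rotated copies, as in cat-state generation [19]. The sequence $e^{i\pi n^2/K}$ has period $K$, and its cyclic autocorrelations vanish at nonzero shifts. All its Fourier coefficients thus have modulus $K^{-1/2}$, which gives

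$$S_\infty:=e^{i\pi(\hat n^2+\hat n/2)/K}=\sum_{s=-K/2}^{K/2-1}c_se^{i\theta_s\hat n},\qquad
\theta_s=\frac{2\pi}K\Big(s+\frac14\Big),\quad|c_s|=K^{-1/2}.$$

Consequently,

$$D(b)S_\infty D(b)\psi=\sum_sc_sD(z_s)\psi_s,\qquad z_s=b(1+e^{i\theta_s}), \tag{8}$$

where each $\psi_s$ is a unit vector in $\mathcal H_d$ and $|z_s|^2=2b^2(1+\cos\theta_s)$.

At least $q$ indices $t$ have $\theta_t\in[\pi/3,2\pi/3]$. We use them to label the vectors $v_t$. For such a $t$ and any $s\ne t$, we have $\big||\theta_s|-\theta_t\big|=\pi p/K$ for an integer $p\ge1$. Each $p$ occurs for at most two values of $s$. The formula for a difference of cosines gives $|\cos\theta_s-\cos\theta_t|\ge p/K$, so

$$\big||z_s|^2-|z_t|^2\big|\ge2p\,b\Delta. \tag{9}$$

Define $n_t=\lfloor|z_t|^2\rfloor$ and the window $J_t=\{m:|m-n_t|\le3\sigma\}$, with projector $\Pi_t$. The windows lie in $[b^2/2,4b^2]$, and each level of $J_t$ is within $b\Delta$ of $|z_t|^2$. Two distinct labels have $p\ge2$. The windows are therefore disjoint, and

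$$|\sqrt m-\sqrt{n_t}|\ge\Delta/2\qquad\text{for }m\text{ in any other window}. \tag{10}$$

By (7), $\|\Pi_tD(z_t)\psi_t\|\ge3/4$. By (7) and (9),

$$\sum_{s\ne t}\|\Pi_tD(z_s)\psi_s\|\le2\sum_{p\ge1}\frac1{16p^2}<\frac14.$$

The vector (8) thus has norm at least $1/(2\sqrt K)$ on $J_t$.

Let $F$ be $D(b)S_\infty D(b)$ with $S_\infty$ replaced by the identity on levels $m\ge N$. This is a sequence of three allowed gates. By (7), the replacement changes (8) by at most $2(\sigma/4b^2)^2\le1/(4\sqrt K)$. With $\eta=1/(4\sqrt K)$, we obtain

$$T_t:=P_dF^\dagger\Pi_tFP_d\ge\eta^2\quad\text{on }\mathcal H_d.$$

The vector $\eta\Pi_tFT_t^{-1}v_t$ has norm at most 1, and $P_dF^\dagger$ sends it to $\eta v_t$. Since $|J_t|>d$, the map $P_dF^\dagger$ has a nonzero kernel on $J_t$. This kernel is orthogonal to the range of $\Pi_tFP_d$, so we can add a kernel vector to reach norm 1. We obtain unit vectors $w_t$ on $J_t$ with

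$$P_dF^\dagger w_t=\eta v_t. \tag{11}$$

### B. Preparing All Windows at Once

First consider one window, and apply Section III with $\Lambda=J_t$ and $o=n_t$. Put $b_0=1/(20b)$ and $b_1=48\sqrt d$.

Taylor's theorem gives

$$\big\|D(b_0)|n_t\rangle-|n_t\rangle-b_0(\hat a^\dagger-\hat a)|n_t\rangle\big\|\le2b_0^2(n_t+2)\le1/50.$$

Since $b_0\sqrt{n_t}\ge0.049$, the state $D(b_0)|n_t\rangle$ dominates $\chi_t=(|n_t\rangle+i|n_t-1\rangle)/\sqrt2$ with ratio $1/30$. Hence $\chi_t$ is cheap.

For $m,j\in J_t$,

$$|m-j-b_1^2|\le44b\sqrt d\le\tfrac74b_1\sqrt j.$$

The whole window therefore lies in the bulk of $(j,b_1)$ for every $j\in J_t$. Moreover, $\nu\le16\sigma$, $|J_t|\ge5\sigma$ and $\tau=O(1)$. By (3) and Lemma 2 applied to $D(b_1)\chi_t$, the flat state on $J_t$ is cheap. By (4) and Lemmas 3 and 2, every state on $J_t$ is cheap.

Lemma 5 now gives sequences $A_t$ with $A_t|n_t\rangle=w_t$. They have $O(1)$ gates and share one displacement list, of total size $O(\sqrt d)$. Merge them into one sequence $A$ by multiplying their SNAP gates position by position.

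We bound the crosstalk with an exponential weight, in the manner of Combes and Thomas [20]. Let $g(m)=\min(|\sqrt m-\sqrt{n_t}|,\Delta/2)$ and $E=e^{g(\hat n)}$. Then

$$[E^2,\hat a^\dagger-\hat a]=EHE,$$

where $H$ is symmetric, has zero diagonal, and has only the entries

$$H_{m+1,m}=H_{m,m+1}=2\sqrt{m+1}\,\sinh\big(g(m+1)-g(m)\big).$$

Since $|g(m+1)-g(m)|\le1/\sqrt{m+1}$, we have $\|H\|\le4\sinh1<6$. Differentiating $\|ED(\alpha)\psi\|^2$ in real $\alpha$ gives

$$\|ED(\alpha)\psi\|\le e^{3|\alpha|}\|E\psi\|.$$

SNAP gates commute with $E$, and $\|E|n_t\rangle\|=1$. By (10), every intermediate state of $A_t|n_t\rangle$ has norm at most $e^{O(\sqrt d)-\Delta/2}$ on the other windows. The gates of $A$ and $A_t$ differ only on those windows. Replacing the $O(1)$ gates one at a time yields

$$\|A|n_t\rangle-w_t\|\le\delta,\qquad\delta=e^{O(\sqrt d)-\Delta/2}. \tag{12}$$

### C. Amplifying All Columns Together

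*Proof of Theorem 3.* Put $u_t=F^\dagger w_t$. These vectors are orthonormal, and $P_du_t=\eta v_t$ by (11). In particular, $\langle u_s,v_t\rangle$ equals $\eta$ for $s=t$ and vanishes otherwise.

Let $P=\sum_t|u_t\rangle\langle u_t|$. The operators $e^{i\theta P}$ and $e^{i\theta P_d}$ preserve each plane spanned by $u_t$ and $v_t$. On it they act as $R_{u_t}(\theta)$ and $R_{v_t}(\theta)$. Up to a phase, the second is a rotation about the vector of the plane orthogonal to $v_t$, which is at angle $\arcsin\eta$ from $u_t$.

All the planes have the same geometry. By Lemma 1, a single product of $O(1/\eta)=O(\sqrt q)$ of these operators sends every $u_t$ to $v_t$, up to a common phase.

The operator $e^{i\theta P_d}$ is a SNAP gate. Let $B=F^\dagger A$, which has $O(1)$ gates. By (12), conjugating a SNAP gate on the levels $n_t$ by $B$ implements $e^{i\theta P}$ to error $O(q\delta)$. Applying $B$ and then the amplification gives a sequence $Y$ of $O(\sqrt q)$ gates. It sends each $|n_t\rangle$ to within $O(q^{3/2}\delta)$ of $v_t$, up to that phase.

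Let $S$ apply the eigenvalue $e^{i\omega_t}$ to level $n_t$. Then

$$\Big\|YSY^\dagger-\prod_tR_{v_t}(\omega_t)\Big\|=O(q^{5/2}\delta)$$

on the whole Fock space. Repeating this for $\lceil d/q\rceil$ groups of eigenvectors uses $O(d/\sqrt q)$ gates and gives error $O(d^3\delta)$. By (12), this is at most $\varepsilon$ for a sufficiently large absolute $C_0$. Finally, $N=O(q^2\Delta^2)$, as claimed. ∎

## VII. Conclusion

With SNAP gates on the $d$ computational levels, exact cavity control takes $\Theta(d)$ gates for a general unitary and $O(1)$ gates for any state. This answers the question left by [4], [5] and lowers the $O(n^{1/4})$ count for Fock states to a constant. Linear scaling is not a barrier once higher levels are addressed: at fixed accuracy, $O(d^3)$ levels allow $O(\sqrt d)$ gates.

The constants in these proofs are very large, and we claim no advantage over numerically optimized sequences at present cavity sizes. We also do not know whether the tradeoff in Theorem 3 is optimal, since parameter counting gives only $\Omega(d^2/N)$ gates for exact synthesis with $N$ addressed levels. Reducing the constants, determining that tradeoff, and including cavity and Transmon noise remain open.
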